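\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\ipp}{\mathsf{IPP}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\stcoh}{\mathsf{StCOH}}
\newcommand{\cp}{\mathsf{CP}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}

\title{A uniformity lemma for real analysis without rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund, Pischke and Uftring have studied the reverse mathematics of analysis
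for reals that carry no rate of convergence. Their main result sorts many
classical theorems into two clusters, which are equivalent to the infinite
pigeonhole principle and to the strong cohesive principle, respectively. We
give a short and self-contained proof for both clusters. It rests on one
uniformity lemma about $\Pi^0_1$-properties of rationals, which is applied
directly to the codes of open sets and functions. In particular, the
Heine-Borel theorem, uniform continuity and the Arzel\`a-Ascoli theorem come
from the same compactness argument, and no theory of open sets, continuous
functions or linear orders has to be developed beforehand.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Which axioms a theorem of analysis requires can depend on the way in which
real numbers are coded. The standard reference for reverse mathematics,
S.~Simpson's book~\cite{simpson}, uses Cauchy sequences that converge at a
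prescribed rate. Over the base theory~$\rca$, the Heine-Borel theorem then
amounts to weak K\H{o}nig's lemma, while the theorems of Bolzano-Weierstrass
and Arzel\`a-Ascoli amount to arithmetical comprehension.

A.~Freund, N.~Pischke and P.~Uftring~\cite{fpu} discovered that the outcome is
quite different if the rate is dropped and the other notions of analysis are
adjusted to match. Their central result consists of two clusters of
equivalences. The infinite pigeonhole principle~$\ipp$ is equivalent to
\begin{itemize}[label=--]
\item the existence of bounds, or of maxima, for finitely many reals,
\item the closure of the open sets under finite intersections,
\item the connectedness of~$\R$,
\item the intermediate value theorem, in any of three forms
\end{itemize}
(Theorem~\ref{thm:ipp} below). The strong cohesive principle~$\stcoh$ is
equivalent to
\begin{itemize}[label=--]
\item each of the theorems of Heine-Borel, Bolzano-Weierstrass and
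Arzel\`a-Ascoli,
\item uniform continuity, boundedness, or attainment of extrema for
continuous functions on~$[0,1]$,
\item in the presence of~$\ipp$, Riemann integrability or polynomial
approximation of these functions
\end{itemize}
(Theorems~\ref{thm:coh} and~\ref{thm:int}). The interest of this
classification is that $\stcoh$ is $\Pi^0_3$-conservative over~$\rca$ (by
\cite{csy} and the Friedman-Paris theorem, for which see~\cite{hp}), and so
far weaker than arithmetical comprehension.

We reprove all of these equivalences, for the same representations and over
the same base theories. The other results of~\cite{fpu}, such as those on
Baire category and fixed points, are not treated here.

The main obstacle in the setting without rates is logical complexity: already
$x<y$ is a $\Sigma^0_2$-relation, so that one can neither search for reals nor
use induction on their properties. We avoid it by working with the codes. That
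a family of codes covers $[0,1]$, or that a code defines a continuous function
there, yields a statement of the following shape: near each real, all
\emph{rationals}~$q$ have a certain $\Pi^0_1$-property $P(q,N)$ once $N$ is
large. What the compactness theorems need is a single $N$ that works
everywhere. If there were none, one could search for rational counterexamples,
and these could have no cluster point. This is our uniformity lemma
(Lemma~\ref{lem:unif}). With a finite set in place of~$[0,1]$, the same
argument needs only~$\ipp$ and serves for the first cluster.

As a result, the following parts of the proof in~\cite{fpu} become unnecessary.
\begin{itemize}[label=--]
\item Finite intersections and connectedness are handled there by translating
between open sets and continuous functions. This involves countable unions,
preimages, the realization of every open set as a preimage, finite products of
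functions and Urysohn's lemma \cite[3.5, 4.2--4.4, 4.7]{fpu}. We use none of
these constructions.
\item Convergent subsequences are obtained there through two principles about
linear orders, a convergence lemma in~$2^{<\omega}$ and an interleaving of
binary expansions \cite[5.6--5.12]{fpu}. We apply cohesiveness once, to
preimages of half-lines (Lemma~\ref{lem:subseq}).
\item The Heine-Borel theorem is proved there by a stabilization argument for
finite sets of balls, and is then applied to auxiliary covers. The
Arzel\`a-Ascoli theorem also uses finite nets and completeness for the
supremum norm \cite[5.15, 6.1, 7.17, 7.18]{fpu}. Here Heine-Borel, uniform
continuity and Arzel\`a-Ascoli each take one application of the uniformity
lemma.
\item That the counterexample function is not uniformly continuous is shown
there by finding an isolated peak \cite[6.1]{fpu}. We read it off from
unboundedness, by $\Pi^0_1$-induction.
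\end{itemize}

Several ingredients are taken from earlier work. The proof of the uniformity
lemma is the textbook argument for Lebesgue numbers. Its finite case is a form
of J.~Hirst's result~\cite{hirst} that $\ipp$ implies $\Sigma^0_2$-bounding,
and its role resembles that of U.~Kohlenbach's uniform boundedness principle
\cite[Chapter~12]{kohlenbach}. The equivalence of~$\stcoh$ with the existence
of Cauchy subsequences is due to A.~Kreuzer~\cite{kreuzer-bw}.
Section~\ref{sect:cluster} adapts his proof and keeps his ternary coding. He
also treated the Arzel\`a-Ascoli theorem for the traditional
codes~\cite{kreuzer-aa}; like him and~\cite{fpu}, we start from a subsequence
that converges on the rationals. From~\cite{fpu} we retain the stagewise
bisection, the stagewise choice of maximizers, the estimate~\eqref{eq:unif} as
an intermediate goal, and the ideas behind the counterexamples (shrinking
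balls, a step function, balls that avoid a sequence, and tents over that
sequence). Lemma~\ref{lem:gap} goes back to T.~Slaman~\cite{slaman} and to
C.~T.~Chong, S.~Lempp and Y.~Yang~\cite{cly}, and our proof condenses the one
in~\cite[3.9]{fpu}. We also use the guessing procedure of J.~Shoenfield's limit
lemma~\cite{shoenfield} and, as in~\cite{fpu}, Bernstein's proof of the
Weierstrass theorem.

\subsection*{Terminology}
We write $\I=\Q\cap[0,1]$ and $B_r(x)=\{y:|x-y|<r\}$. A ball is rational if
its centre and radius are. The letter $\varepsilon$ ranges over positive
rationals and $M,N$ over positive integers. Formulas may contain parameters. A
family is any indexed collection that is coded by one set. We use the basic
resources of~$\rca$ freely (see~\cite[Chapter~II]{simpson} and~\cite{hp}):
primitive recursion, search for witnesses to $\Sigma^0_1$-formulas,
$\Pi^0_1$-induction, closure of~$\Pi^0_1$ under bounded quantifiers, and the
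fact that bounded non-decreasing sequences in~$\N$ are eventually constant.

\section{Representations and uniformity}

This section recalls the representations of~\cite{fpu} and proves the two
lemmas that both clusters have in common.

\begin{definition}\label{def:reals}
A \emph{real} is a Cauchy sequence $x=(x_i)$ of rationals; no rate is
required. Arithmetic is termwise. The relation $x\leq y$ means that, for
each~$\varepsilon$, we have $x_i\leq y_i+\varepsilon$ for all large~$i$, and
$x=y$ means $x\leq y\leq x$. A family of reals $x_n=(x_{ni})_i$ is a
\emph{sequence of reals} if for each $\varepsilon$ there is an~$N$,
independent of~$n$, with $|x_{ni}-x_{nj}|<\varepsilon$ for $i,j\geq N$.
\end{definition}

The Cauchy property shows at once that the $x_i$ converge to~$x$, and that
$x\leq y$ holds whenever $x_i\leq y_i$ holds infinitely often. By truncation,
we may assume that a real in $[0,1]$ has all its terms in~$\I$.

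\begin{definition}\label{def:cont}
A \emph{function code} is a family $f$ of rationals $f(q)_i$, for $q\in\Q$ and
$i\in\N$. A real $x$ belongs to $\dom(f)$ if for each $\varepsilon$ there is
an $N$ with
\[
|f(p)_i-f(q)_j|<\varepsilon\qquad(p,q\in\Q\cap B_{1/N}(x),\ i,j\geq N).
\]
In this case $f(x)$ is the real $(f(x_i)_i)_i$. We call $f$ a
\emph{continuous function} on~$D$ if $D\subseteq\dom(f)$. A family $(f_n)$ of
such functions is a \emph{sequence of functions} if for all $x\in D$ and
$\varepsilon$ there is an~$N$ with
\[
|f_n(q)_i-f_n(q)_j|<\varepsilon\qquad
(n\in\N,\ q\in\Q\cap B_{1/N}(x),\ i,j\geq N).
\]
\end{definition}

If we put $p=x_i$ in the condition for $x\in\dom(f)$ and let $i$ grow, we get
\begin{equation}\label{eq:local}
|f(x)-f(q)_j|\leq\varepsilon\qquad(q\in\Q\cap B_{1/N}(x),\ j\geq N).
\end{equation}
Putting $q=y_j$ then gives $|f(x)-f(y)|\leq\varepsilon$ for
$y\in\dom(f)\cap B_{1/N}(x)$. So $f$ respects equality and is continuous in
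the usual sense.

\begin{definition}
An \emph{open set} is coded by a set $U\subseteq\N\times\Q\times\Q_{>0}$. It
is the union of those balls $B_r(a)$ for which $(n,a,r)\in U$ holds for all
large~$n$.
\end{definition}

We shall work with the following principles. A real $x$ is a \emph{cluster
point} of~$(q_n)$ if every ball around $x$ contains $q_n$ for infinitely
many~$n$.
\begin{itemize}[leftmargin=4.2em]
\item[($\ipp$)] A function from $\N$ to a finite set takes some value
infinitely often.
\item[($\coh$)] For each family of sets $R_k\subseteq\N$ there is an infinite
set $C$ that is \emph{cohesive}: for each~$k$, one of $C\cap R_k$ and
$C\setminus R_k$ is finite.
\item[($\cp$)] Every sequence in $\I$ has a cluster point in $[0,1]$.
\end{itemize}
As in~\cite{fpu}, the strong cohesive principle $\stcoh$ of~\cite{hs} is taken
in the form $\coh+\ipp$. Section~\ref{sect:cluster} will show that it is
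equivalent to~$\cp$.

Call a formula $P(q,N)$ \emph{monotone} if it implies $P(q,M)$ for all
$M\geq N$.

\begin{lemma}[$\rca$; uniformity]\label{lem:unif}
Let $P(q,N)$ be a monotone $\Pi^0_1$-formula.
\begin{enumerate}[label=(\alph*)]
\item Assume $\ipp$. If each $q$ in a finite set $F$ satisfies $P(q,N)$ for
some~$N$, then one $N$ works for all $q\in F$.
\item Assume $\cp$. If each real $x\in[0,1]$ has an $N$ such that $P(q,N)$
holds for all $q\in\I\cap B_{1/N}(x)$, then one $N$ works for all $q\in\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise a search produces $q_1,q_2,\ldots$ in $F$ or $\I$, respectively,
with $\neg P(q_n,n)$. In~(a), take a value $q$ that recurs infinitely often,
its number~$N$, and an $n\geq N$ with $q_n=q$. In~(b), take a cluster
point~$x$, its number~$N$, and an $n\geq N$ with $q_n\in B_{1/N}(x)$. In both
cases $P(q_n,N)$ holds. By monotonicity so does $P(q_n,n)$, a contradiction.
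\end{proof}

To apply this to an open set~$U$, say that a rational $q$ is \emph{$N$-deep}
in~$U$ if some pair $(a,r)$ with code at most $N$ satisfies
\[
|q-a|+1/N\leq r\qquad\text{and}\qquad(n,a,r)\in U\text{ for all }n\geq N.
\]
This is a monotone $\Pi^0_1$-formula.

\begin{lemma}[$\rca$]\label{lem:open}
(a) If $q$ is $N$-deep in $U$, then $B_{1/N}(q)\subseteq U$.

(b) Each $x\in U$ has an $N$ such that all rationals in $B_{1/N}(x)$ are
$N$-deep in~$U$.

(c) The union of a $\Pi^0_1$-definable collection of rational balls is an open
set, uniformly in number parameters.
\end{lemma}
\begin{proof}
Part~(a) is the triangle inequality. For~(b), let $B_r(a)$ witness $x\in U$,
and take $N$ so large that it bounds the code of $(a,r)$, that
$|x-a|+2/N\leq r$, and that $(n,a,r)\in U$ for $n\geq N$. For~(c), if the
collection is defined by $\forall k\,\theta(k,a,r)$ with bounded~$\theta$, use
the code $\{(n,a,r):\forall k\leq n\ \theta(k,a,r)\}$.
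\end{proof}

\section{Equivalents of the pigeonhole principle}

This section establishes the first cluster. We begin with a lemma for each
direction. In the first one, the map $q\mapsto s(q)$ need not exist as a set.

\begin{lemma}[$\rca+\ipp$]\label{lem:bisect}
Let $a<b$ be rationals and let $s\colon(\Q\cap[a,b])\times\N\to\{0,1\}$.
Suppose that $s(q,n)$ has an eventual value $s(q)$ for each~$q$, and that
$s(q)$ is constant near each real in $[a,b]$. Then $s(a)=s(b)$.
\end{lemma}
\begin{proof}
Suppose not. For each $n$, halve $[a,b]$ successively $n$ times, keeping the
left half if $s(\cdot,n)$ differs at its endpoints and the right half
otherwise. Let $x_n$ be the left endpoint of the final interval.

Given $k$, Lemma~\ref{lem:unif}(a) provides an $N\geq k$ with $s(q,n)=s(q,N)$
for all $n\geq N$ and all grid points $q=a+(b-a)j2^{-k}$, where $j\leq 2^k$.
For all $n\geq N$, the first $k$ halvings thus lead to the same interval. It
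has length $(b-a)2^{-k}$, it contains these~$x_n$, and $s(q)$ differs at its
endpoints. Hence $(x_n)$ is a real near which $s(q)$ is not constant.
\end{proof}

\begin{lemma}[$\rca$; after \cite{slaman,cly,fpu}]\label{lem:gap}
If $\ipp$ fails, there are rationals $\gamma_n\in(0,1)$ such that each real
lies in a rational ball $B_r(a)$ with either $a+r\leq\gamma_n$ for all
large~$n$, or $\gamma_n\leq a-r$ for all large~$n$.
\end{lemma}
\begin{proof}
Let $c\colon\N\to\{0,\ldots,K\}$ take each value only finitely often. We may
assume $c(k)=k$ for $k\leq K$. In the word $c(0)\ldots c(K+n)$, strike out all
but the last occurrence of each letter. This leaves a permutation $\sigma_n$
of $0,\ldots,K$.

Let $\tau$ be any permutation, $k$ its last entry, and $t$ the largest number
with $c(t)=k$. The set of struck positions below $t$ can only grow with~$n$,
so it is eventually constant. For large~$n$, therefore, $\sigma_n$ has a fixed
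proper initial segment that ends in~$k$. As $k$ comes last in~$\tau$, this is
not an initial segment of~$\tau$. So in the lexicographic order, $\sigma_n$ is
eventually strictly above $\tau$ or eventually strictly below~$\tau$.

Number the permutations lexicographically by $1,\ldots,L-1$, and let
$\gamma_n$ be the number of $\sigma_n$ divided by~$L$. Then every ball
$B_{1/L}(z/L)$ with $z\in\mathbb Z$ is as required (trivially so unless
$0<z<L$), and these balls cover~$\R$.
\end{proof}

The following collects \cite[2.13, 3.8, 4.5, 4.8]{fpu}.

\begin{theorem}\label{thm:ipp}
Over $\rca$, each of these statements implies all the others:
\begin{enumerate}[label=(\roman*)]
\item The principle $\ipp$.
\item Every non-empty finite family of reals has a largest member.
\item Every finite family of reals is bounded.
\item The intersection of finitely many open sets is an open set.
\item The real line is not the union of two disjoint non-empty open sets.
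\item Every continuous $f\colon[0,1]\to\R$ with $f(0)\cdot f(1)<0$ has a zero
in $(0,1)$.
\item Statement~(vi) holds for strictly increasing~$f$.
\item Every continuous $f\colon\R\to\{0,1\}$ is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii) and (vi) implies (vii). Assume~(i) first.

\emph{Maxima.} Given reals $x_0,\ldots,x_K$, some $k$ satisfies
$x_{ki}=\max_{l\leq K}x_{li}$ for infinitely many~$i$. Then $x_k$ is largest.

\emph{Intersections.} Given $U_0,\ldots,U_K$, let $V$ be the union of the
balls $B_{1/N}(q)$ such that $q$ is $N$-deep in every~$U_k$. By
Lemma~\ref{lem:open}, it is an open subset of $\bigcap_kU_k$. Conversely, let
$x\in\bigcap_kU_k$. By Lemma~\ref{lem:open}(b), each $k$ has an $N$ such that
$x_i$ is $N$-deep in $U_k$ for all $i\geq N$. By Lemma~\ref{lem:unif}(a), one
$N$ works for all~$k$. For large~$i$ we get $x\in B_{1/N}(x_i)\subseteq V$.

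\emph{Connectedness.} Let $\R$ be the disjoint union of open sets $U_0,U_1$.
Write ``$q$ is $N$-deep in $U_e$'' as $\forall k\,\theta(k,q,e,N)$ with
bounded~$\theta$. For each rational~$q$, this is true of some pair $(e,N)$.
Let $s(q,n)$ be the first component of the pair with least code that satisfies
$\forall k\leq n\ \theta(k,q,e,N)$. That code is bounded and non-decreasing
in~$n$, so it settles on a pair for which $q$ really is $N$-deep in~$U_e$. The
eventual value $s(q)$ is thus the $e$ with $q\in U_e$. It is constant near
each real, and hence constant on~$\Q$ by Lemma~\ref{lem:bisect}. So one of the
open sets contains no rational and is empty.

\emph{Intermediate values.} Let $f$ be continuous and without zero on $[a,b]$,
for rationals $a<b$. By~\eqref{eq:local}, $f(q)_n$ has the sign of $f(x)$ when
$q$ is near $x\in[a,b]$ and $n$ is large. So Lemma~\ref{lem:bisect} applies to
the truth value of $f(q)_n>0$ and shows that $f(a)$ and $f(b)$ have the same
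sign. This gives~(vi). For $f$ as in~(viii), apply it to $f-1/2$ to see that
$f$ is constant on~$\Q$, and hence on~$\R$.

Now assume that (i) fails. We refute (iii), (iv), (v), (vii) and (viii).

Let $c\colon\N\to\{0,\ldots,K\}$ take each value only finitely often. Let
$t_{kn}$ be the largest $t\leq n$ with $c(t)=k$, or $0$ if there is none. Each
$t_k=(t_{kn})_n$ is eventually constant and thus a real. As $t_{c(m)}\geq m$
for all~$m$, statement~(iii) fails. The codes
$\{(n,0,1/(t_{kn}+1)):n\in\N\}$ describe the balls of radius $1/(t_k+1)$
around~$0$. Their intersection is~$\{0\}$, so (iv) fails.

Next, take $(\gamma_n)$ from Lemma~\ref{lem:gap}. The codes
\[
\{(n,a,r):a+r\leq\gamma_n\}\qquad\text{and}\qquad
\{(n,a,r):\gamma_n\leq a-r\}
\]
describe disjoint open sets that cover $\R$ and contain $-1$ and~$2$,
respectively. So (v) fails. Put $f(q)_n=0$ if $q<\gamma_n$ and $f(q)_n=1$
otherwise. On each ball from the lemma, $f(q)_n$ is independent of $q$ and~$n$
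for large~$n$. Thus $f\colon\R\to\{0,1\}$ is continuous. It is non-decreasing
with $f(0)=0$ and $f(1)=1$, so (viii) fails. Finally, the code
$h(q)_n=q+2f(q)_n-3/2$ gives a strictly increasing continuous function with
$h(0)<0<h(1)$ and $|h|\geq1/2$ on $[0,1]$. So (vii) fails.
\end{proof}

\section{Cohesiveness and cluster points}\label{sect:cluster}

This section contains all the combinatorics that the second cluster needs.

\begin{lemma}[$\rca+\stcoh$]\label{lem:subseq}
Let $(q^k_n)$ be a family of rationals such that $(q^k_n)_n$ is bounded for
each~$k$. There are $n(0)<n(1)<\ldots$ such that $(q^k_{n(i)})_i$ is Cauchy
for all~$k$.
\end{lemma}
\begin{proof}
Let $n(0)<n(1)<\ldots$ enumerate a cohesive set for the sets $\{n:q^k_n<r\}$,
where $k\in\N$ and $r\in\Q$. Fix $k$ and~$\varepsilon$. By boundedness
and~$\ipp$, some multiple $r$ of $\varepsilon$ satisfies
$r\leq q^k_{n(i)}<r+\varepsilon$ for infinitely many~$i$. By cohesiveness,
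each of the two inequalities then holds for all large~$i$.
\end{proof}

\begin{proposition}[$\rca$; essentially \cite{kreuzer-bw}]\label{prop:cp}
We have $\stcoh$ if and only if we have~$\cp$.
\end{proposition}
\begin{proof}
A Cauchy subsequence, read as a real, is a cluster point. So the previous
lemma yields~$\cp$. Conversely, assume~$\cp$. For
$c\colon\N\to\{0,\ldots,K\}$, a small ball around a cluster point of
$c(n)/(K+1)$ contains only one multiple of $1/(K+1)$. This gives~$\ipp$.

Given sets $R_k$, let $q_n$ be the sum of the $3^{-k-1}$ with $k\leq n$ and
$n\in R_k$. Let $x$ be a cluster point of~$(q_n)$. Since the $x_n$ converge
to~$x$, we can search for $n(0)<n(1)<\ldots$ with
$|q_{n(i)}-x_{n(i)}|<2^{-i}$. Then $(q_{n(i)})$ is Cauchy. If exactly one of
$m,n\geq k$ lies in~$R_k$, the first differing ternary digit shows
$|q_m-q_n|\geq3^{-k-1}/2$. So the truth value of $n(i)\in R_k$ is eventually
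constant, and $\{n(i):i\in\N\}$ is cohesive.
\end{proof}

\section{Equivalents of the strong cohesive principle}

We turn to the second cluster, again with one preparatory lemma for each
direction.

\begin{lemma}[$\rca+\cp$]\label{lem:code}
For each continuous $f\colon[0,1]\to\R$ and each $\varepsilon$, there is an
$N$ with
\begin{equation}\label{eq:unif}
|f(p)_i-f(q)_j|<\varepsilon\qquad(p,q\in\I,\ |p-q|\leq1/N,\ i,j\geq N).
\end{equation}
\end{lemma}
\begin{proof}
Let $P(q,N)$ be \eqref{eq:unif} for a fixed~$q$. If $M$ witnesses
$x\in\dom(f)$ for~$\varepsilon$, then $P(q,2M)$ holds for all
$q\in\I\cap B_{1/(2M)}(x)$. Apply Lemma~\ref{lem:unif}(b).
\end{proof}

\begin{lemma}[$\rca$]\label{lem:counter}
If $\cp$ fails, then there are
\begin{enumerate}[label=(\alph*)]
\item an open cover $(U_m)_{m\in\N}$ of $[0,1]$ without finite subcover,
\item a continuous $f\colon[0,1]\to[0,\infty)$ that is unbounded on~$\I$ and
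not uniformly continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(q_n)$ be a sequence in $\I$ without cluster point. Each $x\in[0,1]$ then
has an $N$ with $|x-q_n|\geq2/N$ for $n\geq N$, so that
\begin{equation}\label{eq:away}
|q-q_n|>1/N\qquad(q\in\Q\cap B_{1/N}(x),\ n\geq N).
\end{equation}

(a) By Lemma~\ref{lem:open}(c), let $U_m$ be the union of the rational balls
that contain no $q_n$ with $n\geq m$. In the situation of~\eqref{eq:away} we
have $x\in B_{1/N}(q)\subseteq U_N$. But $q_m$ lies in none of
$U_0,\ldots,U_m$.

(b) Put
\[
f(q)_i=\max_{n\leq i}\big(n-n^2|q-q_n|\big).
\]
The term for $n=0$ is zero, and in the situation of~\eqref{eq:away} the terms
for $n\geq N$ are negative. For rationals $p,q\in B_{1/N}(x)$ and $i,j\geq N$,
we thus have
\[
|f(p)_i-f(q)_j|=|f(p)_N-f(q)_N|\leq N^2|p-q|.
\]
So $f$ is continuous on $[0,1]$. It is unbounded because $f(q_n)\geq n$.

If $f$ were uniformly continuous, there would be an $M$ with
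$|f(x)-f(y)|\leq1$ for $|x-y|\leq1/M$. Take a rational $b\geq f(0)$. As
$f(q)_i$ is non-decreasing in~$i$, the inequality $f(k/M)\leq b+k$ is
equivalent to the $\Pi^0_1$-formula $\forall i\ f(k/M)_i\leq b+k$. It would
thus hold for all $k\leq M$ by induction, and $b+M+1$ would bound~$f$.
\end{proof}

We can now prove the equivalences from \cite[5.15, 6.1, 7.9, 7.18]{fpu}.

\begin{theorem}\label{thm:coh}
Over $\rca$, each of these statements implies all the others:
\begin{enumerate}[label=(\roman*)]
\item The principle $\stcoh$.
\item Heine-Borel: every cover of $[0,1]$ by open sets $(U_m)_{m\in\N}$ has a
finite subcover.
\item Every continuous $f\colon[0,1]\to\R$ is uniformly continuous.
\item Every continuous $f\colon[0,1]\to\R$ attains a maximum and a minimum.
\item Every continuous $f\colon[0,1]\to\R$ is bounded.
\item Arzel\`a-Ascoli: let $(f_n)$ be a sequence of continuous functions
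$[0,1]\to[-B,B]$. If for each $\varepsilon$ there is a $\delta>0$ such that
$|x-y|<\delta$ implies $|f_n(x)-f_n(y)|<\varepsilon$ for all~$n$, then some
subsequence converges uniformly to a continuous function.
\item Bolzano-Weierstrass: in every bounded sequence of reals, some
subsequence converges.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:cp}, statement (i) is equivalent to~$\cp$. By
Lemma~\ref{lem:counter}, each of (ii)--(v) implies~$\cp$. Statement (vi)
implies (vii), via the constant functions $f_n(q)_i=x_{ni}$, and (vii) clearly
implies~$\cp$. It remains to assume~(i) and to derive (ii), (iii), (iv)
and~(vi), as (iv) implies~(v).

\emph{Heine-Borel.} By Lemma~\ref{lem:open}(b), we can apply
Lemma~\ref{lem:unif}(b) to the formula ``$q$ is $N$-deep in $U_m$ for some
$m\leq N$''. For the resulting~$N$, the sets $U_0,\ldots,U_N$ cover all balls
$B_{1/N}(q)$ with $q\in\I$, and hence~$[0,1]$.

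\emph{Uniform continuity.} For $|x-y|<1/N$, put $p=x_i$ and $q=y_i$ with large
$i=j$ in~\eqref{eq:unif}. This gives $|f(x)-f(y)|\leq\varepsilon$.

\emph{Extrema.} Enumerate $\I$ as $r_0,r_1,\ldots$, let $q_n$ maximize
$f(\cdot)_n$ on $\{r_0,\ldots,r_n\}$, and let $x$ be a cluster point
of~$(q_n)$. For any $r\in\I$ and~$\varepsilon$, it follows
from~\eqref{eq:local} that
\[
f(r)_n\leq f(q_n)_n\leq f(x)+\varepsilon\quad\text{for infinitely many }n.
\]
So $f\leq f(x)$ holds on~$\I$, and by continuity on $[0,1]$. For the minimum,
use~$-f$.

\emph{Arzel\`a-Ascoli.} For $q\in\I$, the rationals $f_n(q)_n$ are bounded,
since Definition~\ref{def:cont} gives $|f_n(q)_n-f_n(q)|\leq1$ for large~$n$.
By Lemma~\ref{lem:subseq}, there are $n(0)<n(1)<\ldots$ such that
\[
g(q)_i:=f_{n(i)}(q)_{n(i)}
\]
is Cauchy in $i$ for every $q\in\I$. Put $g(q)=g(0)$ for $q<0$ and $g(q)=g(1)$
for $q>1$. We show that $g$ codes the desired limit.

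Fix $\varepsilon$ and $x\in[0,1]$. Comparing $f_n(q)_j$ with $f_n(q)$ by
Definition~\ref{def:cont}, and $f_n(q)$ with $f_n(p)$ by equicontinuity, we
find an $M$ with
\[
|f_n(q)_j-f_n(p)_k|<\varepsilon\qquad
(n\in\N,\ p,q\in\I\cap B_{1/M}(x),\ j,k\geq M).
\]
Fix one such $p$, and take $N\geq M$ with $|g(p)_i-g(p)_N|<\varepsilon$ for
$i\geq N$. The choice $n=k=n(i)$ yields
\[
|f_{n(i)}(q)_j-g(p)_N|<2\varepsilon\qquad
(q\in\I\cap B_{1/N}(x),\ i,j\geq N).
\]
So any two of these values $f_{n(i)}(q)_j$ differ by less than~$4\varepsilon$,
and the $g(q)_j$ with $j\geq N$ are among them. As $\varepsilon$ and $x$ were
arbitrary, this shows that $g$ is continuous on $[0,1]$. It also shows that
Lemma~\ref{lem:unif}(b) applies to the formula
\[
\forall i,j\geq N\quad|f_{n(i)}(q)_j-g(q)_j|<4\varepsilon.
\]
Take an $N$ that works for all $q\in\I$. Putting $q=y_j$, we obtain
$|f_{n(i)}(y)-g(y)|\leq4\varepsilon$ for all $y\in[0,1]$ and $i\geq N$.
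\end{proof}

The last two members of the cluster \cite[6.4, 6.6]{fpu} involve finite sums
of reals, which is why their base theory includes~$\ipp$. By
Lemma~\ref{lem:unif}(a), finitely many Cauchy conditions or inequalities have
a common threshold for each~$\varepsilon$. So termwise finite sums of reals
are reals, and finitely many inequalities may be added.

A \emph{Riemann sum} for $f$ has the form $\sum_{k<m}f(t_k)(a_{k+1}-a_k)$,
with reals $a_0=0$ and $a_m=1$ and $a_k\leq t_k\leq a_{k+1}$. Its mesh is the
largest $a_{k+1}-a_k$. We call $f$ \emph{Riemann integrable} if these sums
converge to a real as the mesh tends to zero.\footnote{The partitions
in~\cite{fpu} are unordered sets of disjoint tagged intervals. They can be
listed from left to right, since by $\ipp$ one permutation sorts the $i$-th
terms of the tags for infinitely many~$i$. So they are among ours. Our
reversal uses only partitions of this kind, and the theorem thus holds for
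either definition.}

\begin{theorem}\label{thm:int}
Over $\rca+\ipp$, each of these statements implies the other two:
\begin{enumerate}[label=(\roman*)]
\item The principle $\coh$.
\item Every continuous $f\colon[0,1]\to\R$ is Riemann integrable.
\item For every continuous $f\colon[0,1]\to\R$ and every~$\varepsilon$, some
polynomial $p$ satisfies $|f-p|<\varepsilon$ throughout $[0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) fails, so does~$\cp$, and we take $f$ from Lemma~\ref{lem:counter}(b).
For each partition into intervals of equal length, its Riemann sums are
unbounded as the tags vary. No polynomial approximates~$f$, since a polynomial
is bounded on $[0,1]$ by the sum of the absolute values of its coefficients.

Now assume~(i), and hence~$\cp$. Given $f$ and~$\varepsilon$, take $N$ from
Lemma~\ref{lem:code}.

For~(ii), let $H_n$ be the polygonal function on~$\I$ with $H_n(0)=0$ and
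slope $f(k/n)_n$ on $[k/n,(k+1)/n]$, for $k<n$. It is Lipschitz and so extends
termwise to $[0,1]$. Let $n,j\geq2N$, and let $a,b\in\I$ be within $1/(2N)$ of
$t\in\I$. By~\eqref{eq:unif}, all slopes of $H_n$ between $a$ and $b$ are
within $\varepsilon$ of $f(t)_j$, so that
\[
|H_n(b)-H_n(a)-f(t)_j\cdot(b-a)|\leq\varepsilon\cdot|b-a|.
\]
Given a Riemann sum $S$ of mesh below $1/(2N)$, substitute the $j$-th terms of
$a_k,a_{k+1},t_k$ for $a,b,t$, let $j$ grow, and add the resulting
inequalities between reals. The sum telescopes to
$|H_n(1)-S|\leq\varepsilon$, for all $n\geq2N$. As $H_n$ does not depend
on~$\varepsilon$, this shows both that $(H_n(1))_{n\geq1}$ is a real and that
the Riemann sums converge to it.

For~(iii), put $h(q)=f(q)_N$. By~\eqref{eq:unif}, the rational
$B=\varepsilon+\max_{k\leq N}|h(k/N)|$ bounds $|h|$ on~$\I$. Distinguishing
whether $|r-q|\leq1/N$, we get
\[
|h(r)-h(q)|\leq\varepsilon+2BN^2(r-q)^2\qquad(q,r\in\I).
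\]
The Bernstein weights $b_k(q)=\binom nkq^k(1-q)^{n-k}\geq0$ satisfy
\[
\sum_{k\leq n}b_k(q)=1\qquad\text{and}\qquad
\sum_{k\leq n}\Big(\frac kn-q\Big)^2b_k(q)=\frac{q(1-q)}n,
\]
by the binomial theorem in~$\Q$ (see \cite[Section~1.1]{lorentz}). For
$n\geq2BN^2/\varepsilon$, the rational polynomial $p=\sum_{k\leq n}h(k/n)b_k$
therefore has $|p-h|\leq2\varepsilon$ on~$\I$. By~\eqref{eq:unif} again, we
get $|p(q)-f(q)_j|<3\varepsilon$ for $q\in\I$ and $j\geq N$. Putting $q=x_j$
gives $|p(x)-f(x)|\leq3\varepsilon$ for all $x\in[0,1]$, which suffices as
$\varepsilon$ was arbitrary.
\end{proof}

\end{document}
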